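# Binding of impurity particles in an ideal Fermi gas at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mobile impurities coupled by a short-range potential $\lambda v$ to an ideal Fermi gas, at zero temperature, fixed density and in the large-volume limit. In two dimensions we prove that two impurities form a bound state for all small $\lambda\ne0$ if $\int v\neq0$, even when $v$ is repulsive. The binding energy is $\exp(-(c+o(1))/\lambda^2)$, with an explicit constant $c$ that does not depend on the density. In three dimensions we prove that there is no binding at weak coupling: the energy of $n$ impurities is exactly $n$ times the energy of one.

## 1 Introduction and Main Result

An impurity in a Fermi gas disturbs the density around it, and a second impurity responds to this disturbance. The resulting fermion-mediated interaction has been measured in ultracold mixtures [2, 5]; see [1] for a review. It is natural to ask whether it can bind two impurities into a bipolaron. For heavy impurities this has been studied in the Born–Oppenheimer approximation [7, 15], and in one dimension by means of the Bethe ansatz and effective models [9].

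In this article we answer the question at weak coupling for the full many-body Hamiltonian, at any density and any mass ratio. The answer depends on the dimension. In the plane an arbitrarily weak coupling produces a bipolaron, and we determine the exponential order of its binding energy. In three dimensions the binding energy vanishes identically for small coupling.

The closest rigorous results concern large Fermi momentum $k_F$. Mitrouskas and Pickl [13] showed that the exchange of one particle-hole pair governs the dynamics of the impurities as $k_F\to\infty$. Cárdenas, Miller, Mitrouskas and Pavlović [4] proved convergence of the low-lying eigenvalues on a fixed three-dimensional torus in the same limit. The same exchange process is the leading term below, but we go beyond these works in three respects. (i) The density is fixed, and the energies are taken in the large-volume limit. (ii) In two dimensions we resolve an energy that is smaller than every power of the coupling. (iii) In three dimensions we obtain an identity without an error term. For Fröhlich polarons with strong Coulomb repulsion, absence of binding was proved by Frank, Lieb, Seiringer and Thomas [8]. There the medium is Gaussian and has a gap, while the Fermi gas has neither property.

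Section 1.1 defines the model and Section 1.2 describes the prediction of perturbation theory. The results are stated in Section 1.3 and proved in Section 2. Appendix A contains the proofs of the preliminary bounds.

### 1.1 The model

Let $\Lambda=(\mathbb R/L\mathbb Z)^d$ with $d\in\{2,3\}$. We fix $k_F>0$ and set
$$B_F=\{k\in(2\pi/L)\mathbb Z^d:|k|\le k_F\},\qquad N=|B_F|,\qquad E^0=\sum_{k\in B_F}k^2 .$$
The Fermi sea $\Omega$ is the Slater determinant of the plane waves with momenta in $B_F$. On $L^2(\Lambda)^{\otimes n}\otimes\bigwedge^NL^2(\Lambda)$ we consider
$$H_n=\kappa\sum_{i=1}^n(-\Delta_{y_i})+\lambda^2\sum_{i<j}^nw(y_i-y_j)+\sum_{j=1}^N(-\Delta_{x_j})+\lambda\sum_{i=1}^n\sum_{j=1}^Nv(x_j-y_i).$$
Here $\kappa>0$ is the fermion mass divided by the impurity mass. The potentials are periodized and satisfy the following assumption.

**(A)** $v,w:\mathbb R^d\to\mathbb R$ are bounded, measurable and compactly supported, and $w$ is even.

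The main case is $w=0$. The factor $\lambda^2$ lets a direct interaction compete with the induced one. We define
$$E_n(L)=\inf\operatorname{spec}H_n-E^0,\qquad e_n=\lim_{L\to\infty}E_n(L),\qquad B=2e_1-e_2 .$$
The limit exists for small $|\lambda|$ by Lemma 2.3. We call $B$ the binding energy.

### 1.2 Effective two-body model

Let $d=2$. The exchange of a particle-hole pair with momentum $q$ and imaginary frequency $\nu$ is described by the Lindhard function
$$\widehat\Pi(\nu,q)=\frac1{(2\pi)^2}\int_{|k|\le k_F<|k+q|}\frac{2\varepsilon_{k,q}}{\varepsilon_{k,q}^2+\nu^2}\,dk,\qquad \varepsilon_{k,q}=(k+q)^2-k^2 .$$
By the *static limit* we mean the limit $|q|+|\nu|/|q|\to0$. The next lemma is classical [18].

**Lemma 1.1.** *We have $0\le\widehat\Pi\le1/(4\pi)$, and $\widehat\Pi\to1/(4\pi)$ in the static limit.*

This suggests that the relative motion of two slow impurities is governed by $-2\kappa\Delta$ plus a potential with integral $-\lambda^2b$, where
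$$\boxed{\quad b=\frac1{4\pi}\Big(\int v\Big)^2-\int w .\quad}$$
For a short-range potential and $b>0$, such an operator has an eigenvalue $-\exp(-(8\pi\kappa/b+o(1))/\lambda^2)$ [17]. There are three obstacles to turning this into a proof.

(a) The corrections to $e_1$ and $e_2$ at any finite order are much larger than the predicted value of $B$.

(b) The Fermi gas has no gap, so the induced interaction has a long memory.

(c) Absolute bounds on the higher-order exchange terms decay only like $|y_1-y_2|^{-2}$, which is not integrable.

### 1.3 Main results

**Theorem 1.2.** *Let $d=2$ and $k_F,\kappa>0$, and assume* (A) *and $b>0$. Then $B>0$ for all sufficiently small $\lambda\neq0$, and*
$$\boxed{\quad\lim_{\lambda\to0}\lambda^2\ln B=-\frac{8\pi\kappa}{b}.\quad}$$

**Theorem 1.3.** *Let $d=3$, $n\ge2$ and $k_F,\kappa>0$, and assume* (A)*. There is a $\lambda_0>0$, depending on $n,k_F,\kappa,v,w$, such that*
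$$\boxed{\quad e_n=n\,e_1\quad\text{for all }|\lambda|\le\lambda_0 .\quad}$$

**Remarks.** 1.1. For $w=0$ the limit in Theorem 1.2 is $-32\pi^2\kappa/(\int v)^2$. The theorem allows $v\ge0$ and $w\ge0$, so binding can occur when all forces are repulsive.

1.2. For $d=2$ and $b\le0$ the proof gives $0\le B\le e^{-A/\lambda^2}$ for every $A$, once $|\lambda|$ is small. We do not decide whether $B=0$ in this case.

1.3. The energies $e_n$ are the same for bosonic impurities; see the proof of Lemma 2.3.

The next result shows that the two impurities stay together in the ground state. For independent impurities the probability in question would be of order $L^{-2}$.

**Proposition 1.4.** *Under the assumptions of Theorem 1.2, let $\Psi_L$ be any normalized ground state of $H_2$. For sufficiently small $\lambda\ne0$,*
$$\liminf_{L\to\infty}\big\langle\Psi_L,\mathbf 1(|y_1-y_2|\le1)\Psi_L\big\rangle\ge B>0 .$$

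Let us outline the proofs. We integrate out the fermions along given impurity paths. The propagator decays like $1/t$, as in the X-ray edge problem [16]. Along any path, however, it is an average of Hilbert transforms up to an integrable error. The loop expansion therefore converges for all paths, and each dressed impurity is described by a probability measure on paths. The two single-impurity energies then cancel exactly:
$$TB=\ln\sup_y\mathbb E\,e^{I_T}+O(\ln T),$$
where $I_T$ is the interaction of two independent dressed paths with starting points $y$.

In three dimensions we bound the exponential moment uniformly in $T$. In two dimensions we take $T=e^{A/\lambda^2}$ and show that $I_T$ is close to $\lambda^2b$ times the collision time of the paths. Here obstacle (c) is removed by decomposing the exchange terms along straight lines, on each of which they act as bounded Fourier multipliers.

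## 2 Proofs

By scaling we set $k_F=1$; in two dimensions this does not change $b$. We write $f\lesssim g$ if $f\le Cg$, with $C$ depending only on $d,n,\kappa,v,w$. Throughout, $|\lambda|$ is small.

### 2.1 Path integral representation

We write $z=(t,x)\in\mathbb R^{1+d}$, $\langle x\rangle=1+|x|$ and $\langle z\rangle=1+|t|+|x|$. Let $h=-\Delta-1$ and $P=\mathbf 1(h\le0)$, and let $G(t,x)$ be the convolution kernel of
$$G(t)=\mathbf 1_{t>0}\,e^{-th}-e^{-th}P .$$
It is real. For bounded, compactly supported functions on $\mathbb R^{1+d}$ we define, with $z_{m+1}=z_1$,
$$\mathcal L(V_1,\dots,V_m)=\int\prod_{i=1}^mV_i(z_i)G(z_i-z_{i+1})\,dz_i,\qquad S(V)=\sum_{m\ge1}\frac{(-1)^{m+1}\lambda^m}m\,\mathcal L(\underbrace{V,\dots,V}_m).$$
We call $\mathcal L$ a loop, the $V_i$ its vertices and the factors $G$ its edges.

For a continuous path $\gamma:[0,T]\to\mathbb R^d$ and a function $f$ on $\mathbb R^d$, put $f_\gamma(t,x)=\mathbf 1_{[0,T]}(t)f(x-\gamma_t)$. Fix a ball $\mathcal B$ containing the support of $v$. The *tube* of $\gamma$ is $\{(t,x):0\le t\le T,\ x-\gamma_t\in\mathcal B\}$. A set $D\subset\mathbb R^{1+d}$ is *thin* if each of its time sections has measure at most $n|\mathcal B|$. For paths $\gamma^1,\dots,\gamma^n$ with tubes $D_1,\dots,D_n$ we set $S_T(\gamma^i)=S(v_{\gamma^i})$ and
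$$I_T=S\Big(\sum_iv_{\gamma^i}\Big)-\sum_iS_T(\gamma^i)-\lambda^2\sum_{i<j}\int_0^Tw(\gamma^i_t-\gamma^j_t)\,dt .$$

Let $\mathsf W_y$ be the law of independent Brownian motions with generator $\kappa\Delta$ started at $y=(y_1,\dots,y_n)$. Let $p_t$ be the heat kernel of $\kappa\Delta$, and $(\mathcal F_t)$ the natural filtration. We define
$$Z_n(T)=\sup_y\mathsf W_y\Big[e^{I_T+\sum_iS_T(\gamma^i)}\Big].$$
The *dressed measure* $\mu_T$ is the law of one path with density $e^{S_T}/Z_1(T)$ relative to Wiener measure. We write $\mathbb P$ and $\mathbb E$ for $n$ independent dressed paths started at $y$. Then $Z_n(T)/Z_1(T)^n=\sup_y\mathbb E\,e^{I_T}$.

### 2.2 Preliminary bounds

The lemmas of this section are proved in Appendix A. Fix a smooth function $0\le\chi\le1$ supported in $(-1,1)$, with $\chi=1$ on $[-\frac12,\frac12]$. We set
$$G_0(t)=\chi(t)\mathbf 1_{t>0}\,e^{-th},\qquad G_1=G-G_0,\qquad g(z)=\langle x\rangle^{-(d-1)/2}\langle z\rangle^{-1},$$
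$$\Gamma_0(z)=G_0(z)+G_0(-z),\qquad\Gamma=g^2+\Gamma_0,\qquad J_F(D,D')=\int_D\int_{D'}F(z-z')\,dz'dz .$$
The kernel $G_0$ is nonnegative and integrable.

**Lemma 2.1.** *We have $|G_1|\lesssim g$. The operator with kernel $G(z-z')$ is bounded on $L^2(D)$, uniformly over thin sets $D$. For $d=2$ and $r=|x|\ge1$,*
$$G_1(t,x)=\frac{(2\pi)^{-3/2}}{\sqrt r}\sum_{\sigma=\pm1}\frac{e^{i\sigma(r-\pi/4)}}{2t-i\sigma r}+O\big(g(z)/r\big).\tag{2.1}$$

**Lemma 2.2.** *Let $D,D'$ be bounded thin sets and let $|V_1|,\dots,|V_m|\le1$. Suppose that each vertex is labelled by $D$ or $D'$ and is supported in that set, and that both labels occur. Then*
$$|\mathcal L(V_1,\dots,V_m)|\le C^mJ_\Gamma(D,D').$$
*Replacing $G$ by $G_1$ on all edges between different labels changes the loop by at most $C^mJ_{\Gamma_0}(D,D')$.*

Note that $\int_D\Gamma(z-z')dz\lesssim1$ for thin $D$. Taking $D=D'$ in the lemma shows that the series in Section 2.1 converge for all paths, with $|S_T|+|I_T|\lesssim T$. For $|V|,|V'|\lesssim1$ supported in $D,D'$ we also get
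$$|S(V+V')-S(V)-S(V')|\lesssim\lambda^2J_\Gamma(D,D').\tag{2.2}$$

**Cutting a path.** Let $0\le s\le T$, and let $\gamma^+$ denote the path or paths after time $s$, with time shifted back by $s$. Let $D^-$ and $D^+$ be the parts of the union of their tubes before and after $s$, and put $Y=J_\Gamma(D^-,D^+)$. By (2.2),
$$S_T(\gamma)=S_s(\gamma)+S_{T-s}(\gamma^+)+O(\lambda^2Y),\qquad I_T-I_s=I_{T-s}(\gamma^+)+O(\lambda^2Y).\tag{2.3}$$
Thus, given $\mathcal F_s$, the law of $\gamma^+$ under $\mu_T$ is $\mu_{T-s}$ reweighted by $e^{O(\lambda^2Y)}$.

Write $Y=\sum_{j\ge0}Y_j$, where $Y_0$ comes from the times $[0,1]$ of $\gamma^+$ and $Y_j$ from $[2^{j-1},2^j]$. We use $g^2\le\langle x\rangle^{1-d}(1+|t|)^{-2}$ and the elementary fact that
$$\mathbb E|\zeta|^{-a}\lesssim M^{a/d}\quad(0<a<d)\qquad\text{if }\zeta\in\mathbb R^d\text{ has density at most }M.\tag{2.4}$$
Suppose the past is fixed and $\gamma^+_t$ has density at most $M_j$ for $t\in[2^{j-1},2^j]$. Then
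$$Y_j\lesssim1\quad(j\ge0),\qquad \mathbb E\,Y_j\lesssim M_j^{(d-1)/d}\quad(j\ge1).\tag{2.5}$$
The first bound holds for all paths. Together with its time reversal it gives $Y\lesssim\ln(2+\min\{s,T-s\})$.

**Lemma 2.3.** *The limits $e_n$ exist. For all $T>0$ and $\xi\in\mathbb R^d$,*
$$-C\lambda^2\ln(2+T)\le\ln Z_n(T)+Te_n\le C\ln(2+T),\qquad \mathsf W_0\big[e^{\xi\cdot\gamma_T+S_T}\big]\le e^{-Te_1+\kappa\xi^2T}.$$

It follows that
$$\Big|T(ne_1-e_n)-\ln\sup_y\mathbb E\,e^{I_T}\Big|\lesssim\ln(2+T).\tag{2.6}$$
When the starting points are moved apart, $I_T\to0$ by (2.2). The supremum is therefore at least one, and $ne_1-e_n\ge0$.

Let $\mathcal X$ be the family of intervals $X=[a\ell,(a+4)\ell)$ with $a\in\mathbb Z$ and $\ell=1,2,4,\dots$. Let $\mathcal X_T$ consist of those that meet $[0,T]$ and have $\ell\le1+T$.

**Lemma 2.4.** *We have $S_T=\mathrm{const}+\sum_{X\in\mathcal X_T}s_X$, where $s_X$ depends only on the increments of $\gamma$ in $X$, and*
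$$|s_X|\lesssim\lambda^2\Big(\ell^{-1}+\ell^{-2}\iint_{(X\cap[0,T])^2}\langle\gamma_t-\gamma_{t'}\rangle^{-1}dt\,dt'\Big)\lesssim\lambda^2 .$$

**Random intervals.** Let $\mu$ have density proportional to $\exp\sum_{X\in\mathcal X_T}s_X$ relative to Wiener measure. Here the $s_X$ may be any functions of the increments in $X$ with $|s_X|\le\delta_X$. We expand
$$\prod_Xe^{s_X+\delta_X}=\sum_{\mathcal O\subset\mathcal X_T}\ \prod_{X\in\mathcal O}\big(e^{s_X+\delta_X}-1\big).$$
All terms are nonnegative, so this defines a joint law of $\gamma$ and a set $\mathcal O$ of *open* intervals. It has two properties.

- **(O1)** Given $\gamma$, the intervals are open independently, each with probability at most $2\delta_X$.
- **(O2)** Given $\mathcal O$, the increments on the set not covered by open intervals are Brownian and independent of the other increments.

This is a coupling of Edwards–Sokal type [6]. Representations of polaron measures by random intervals are due to Mukherjee and Varadhan [14] and to Betz and Polzer [3].

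**Lemma 2.5.** *Let $\mu$ be as above, with $\delta_X\le\delta$ and $\delta$ small. For $0\le s<t\le T$, the conditional density of $\gamma_t-\gamma_s$ given $\mathcal F_s$ is at most $C(2+T)^{C\delta}(t-s)^{-d/2}$.*

The last lemma is a form of the John–Nirenberg inequality; compare [12].

**Lemma 2.6.** *Let $(R_t)_{0\le t\le T}$ be continuous and adapted, with $R_0=0$, and let $0<\varepsilon\le1/100$. If $\mathbb P(|R_T-R_s|>\varepsilon\mid\mathcal F_s)\le\varepsilon$ for all $s$, then $\mathbb E\,e^{|R_T|/(3\varepsilon)}\le3$.*

### 2.3 Proof of Theorem 1.2

Let $d=n=2$. We fix $A>0$, put $K=A/\lambda^2$ and consider $T\le e^K$. In this section constants may depend on $A$. The symbol $o(\cdot)$ refers to $\lambda\to0$, uniformly in $T$ and in the starting points. Since $\lambda^2\ln(2+T)\lesssim1$, the errors in (2.3) are bounded.

Let $\varphi=\pi^{-1}\mathbf 1_{|x|\le1}$ and $u=\varphi*\varphi$. The collision time is
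$$\mathcal C_T=\int_0^Tu(\gamma^1_t-\gamma^2_t)\,dt=\langle\varphi_{\gamma^1},\varphi_{\gamma^2}\rangle_{L^2(\mathbb R^3)} .$$
The main task is to prove that
$$R_T:=I_T-\lambda^2b\,\mathcal C_T\to0\quad\text{in probability, uniformly in }T\le e^K\text{ and }y.\tag{2.7}$$

**Spreading of one path.** By Lemma 2.5, the conditional density $p_{s,t}$ of $\gamma_t-\gamma_s$ given $\mathcal F_s$ satisfies
$$\|p_{s,t}\|_\infty\lesssim(t-s)^{-1}.\tag{2.8}$$
In particular, (2.5) gives $\mu_{T-s}[Y]\lesssim1$ for every past.

Let $\tau_Q$ be the time that $\gamma$ spends in a unit lattice square $Q$, and let $\mathcal G$ be the event that $\tau_Q\le K^3$ for all $Q$. Ordering the times and using (2.8), we get $\mu_T[\tau_Q^m]\le m!\,(CK)^{m-1}\mu_T[\tau_Q]$. Since $\sum_Q\tau_Q=T$, the choice $m=\lceil K\rceil$ gives
$$\mu_T(\mathcal G^c)\le e^Km!\,(CK)^mK^{-3m}=o(1).\tag{2.9}$$
On $\mathcal G$ the path spends time $O(r^2K^3)$ in any disc of radius $r\ge1$. We split at the radius $(\ell/K^3)^{1/2}$. For every $x$ and every interval $U\subset[0,T]$ with $|U|\le4\ell$, this yields
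$$\int_U\langle\gamma_t-x\rangle^{-a}dt\lesssim\ell\min\{1,K^3/\ell\}^{a/2},\qquad a\in\{\tfrac12,1\}.\tag{2.10}$$

**A local limit theorem.** We claim that, uniformly in $s<t$ and in the past,
$$\|p_{s,t}-p_{t-s}\|_1=o(1),\qquad\|p_{s,t}-p_{t-s}\|_2^2=\frac{o(1)}{t-s}.\tag{2.11}$$
The second statement follows from the first and (2.8). By (2.3) and $\mu_{T-s}[Y]\lesssim1$, the conditional law of $\gamma^+$ is within $O(\lambda^2)$ of $\mu_{T-s}$ in total variation. We may thus take $s=0$ and $\gamma_0=0$.

By Lemma 2.4 and (2.10), on $\mathcal G$ we have
$$|s_X|\le\delta_X:=C\lambda^2\min\{1,K^3/\ell\}^{1/2}.$$
Define $\tilde\mu$ by truncating each $s_X$ to $[-\delta_X,\delta_X]$. The measures $\tilde\mu$ and $\mu_T$ agree after conditioning on $\mathcal G$. Lemma 2.5, and hence (2.9), applies to both. Their total variation distance is therefore $o(1)$.

We now use the random intervals for $\tilde\mu$. By (O1), a given time is covered with probability $O(\lambda^2\ln K)=o(1)$. Hence the uncovered fraction of $[0,t]$ tends to one in probability. By (O2), the law of $\gamma_t/\sqrt t$ is within $o(1)$ in total variation of $p_1*\varrho$, for some probability measure $\varrho$. It remains to show that $\varrho$ tends weakly to the point mass at zero.

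By (2.3) and Lemma 2.3,
$$\mu_T\big[e^{\xi\cdot\gamma_t/\sqrt t}\big]\lesssim\mu_t\big[e^{\xi\cdot\gamma_t/\sqrt t}\big]\lesssim e^{\kappa\xi^2}\qquad\text{for all }\xi .$$
Along any sequence $\lambda\to0$, with any choice of $t$ and $T$, the measures $\varrho$ are thus tight. Since $\int e^{\xi\cdot x}p_1(x)dx=e^{\kappa\xi^2}$, Fatou's lemma shows that every limit point satisfies $\sup_\xi\int e^{\xi\cdot x}d\varrho<\infty$. Only the point mass at zero has this property. This proves (2.11).

**Estimates for two paths.** By (2.8) and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, applied at fixed times,
$$\|\mathbb E\,\mathbf 1_{D_i}\|_{L^2(\mathbb R^3)}^2\lesssim K,\qquad\|\mathbb E\,\mathbf 1_{D_i}\otimes\mathbf 1_{D_i}\|^2_{L^2(\mathbb R^6)}\lesssim\iint_{0<t<t'<T}\frac{dt\,dt'}{(1+t)(1+t'-t)}\lesssim K^2 .\tag{2.12}$$
Independence and Young's inequality give, for $F\ge0$,
$$\mathbb E\,J_F(D_1,D_2)\lesssim K\,\|F\,\mathbf 1_{|t|\le T}\|_1 .\tag{2.13}$$
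In particular $\mathbb EJ_{\Gamma_0}\lesssim K$ and $\mathbb EJ_\Gamma\lesssim K^2$.

Let $\mathcal M$ be a bounded Fourier multiplier on $L^2(\mathbb R^3)$. Let $F_i$ be a function that depends only on $\gamma^i$ and satisfies $|F_i|\le\mathbf 1_{D_i}$. Then
$$\mathbb E|\langle F_2,\mathcal MF_1\rangle|^2=\big\langle\mathbb E\,F_2\otimes\overline{F_2},\ (\mathcal M\otimes\overline{\mathcal M})\,\mathbb E\,F_1\otimes\overline{F_1}\big\rangle\lesssim\|\mathcal M\|^2K^2,\tag{2.14}$$
where $\overline{\mathcal M}$ is the complex conjugate operator.

Apart from the term with $w$, the quantity $I_T$ consists of the loops that contain vertices from both paths. We treat them order by order.

**Terms of order two.** These give $\lambda^2\langle v_{\gamma^2},\Pi*v_{\gamma^1}\rangle$, where $\Pi(z)=-G(z)G(-z)$. The spatial Fourier transform of $\Pi$ is $(2\pi)^{-2}\int_{|k|\le1<|k+q|}e^{-|t|\varepsilon_{k,q}}dk$, so its full Fourier transform is $\widehat\Pi$.

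Let $f,f'$ be fixed real, bounded, compactly supported functions. We first show that
$$\mathbb E|\langle f'_{\gamma^2},\mathcal Mf_{\gamma^1}\rangle|^2=o(K^2)\qquad\text{if }\widehat f(q)\mathcal M(\nu,q)\to0\text{ in the static limit.}\tag{2.15}$$
We may assume $T\ge2$. As in (2.14), it suffices to prove that $(\mathcal M\otimes\overline{\mathcal M})\,\mathbb E\,f_\gamma\otimes f_\gamma$ has $L^2$-norm $o(K)$.

By (2.11), the joint law of $(\gamma_t,\gamma_{t'})$ is within $o(1)$ of the Brownian one in total variation. The argument for (2.12) then lets us replace $\gamma$ by Brownian motion, with an error $o(K)$. By symmetry we consider only $t<t'$. Replacing $\mathbf 1_{t'<T}$ by $e^{-t'/T}$ costs $O(\sqrt K)$ in $L^2$. The Fourier transform of the resulting function has modulus
$$\frac{|\widehat f(q)|}{|T^{-1}+\kappa(q+q')^2+i(\nu+\nu')|}\cdot\frac{|\widehat f(q')|}{|T^{-1}+\kappa q'^2+i\nu'|}.$$
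The square of the first factor has integral $O(K)$ over $(\nu,q)$, uniformly in $(\nu',q')$. For the square of the second factor, fix $\eta>0$. Each of the regions $|q'|>\eta$, $|q'|<T^{-1/2}$ and $\{|q'|\le\eta,\ |\nu'|>\eta|q'|\}$ contributes at most a constant depending on $\eta$. On the rest, $\widehat f\mathcal M$ is uniformly small when $\eta$ is small, and the inverse square of the denominator has integral $O(K)$. This proves (2.15).

Suppose now that $\mathcal M$ has static limit $\mathcal M_0$. We replace $\mathcal M$ by $\mathcal M_0$, then $f$ by $(\int f)\varphi$, and then $f'$ by $(\int f')\varphi$. Three applications of (2.15) give
$$\langle f'_{\gamma^2},\mathcal Mf_{\gamma^1}\rangle=\mathcal M_0\Big(\int f\Big)\Big(\int f'\Big)\,\mathcal C_T+o(K)\quad\text{in }L^2(\mathbb P).\tag{2.16}$$
By Lemma 1.1, this applies to $\mathcal M=\widehat\Pi$ and $f=f'=v$.

For the direct interaction, let $\varphi_\eta=\eta^{-2}\varphi(\cdot/\eta)$. The contribution of $w*\varphi_\eta$ is covered by (2.16) with $\mathcal M=1$. By (2.8), the time integral of $|w-w*\varphi_\eta|(\gamma^1_t-\gamma^2_t)$ has expectation $O(1+K\|w-w*\varphi_\eta\|_1)$. We let $\lambda\to0$ and then $\eta\to0$. The terms of order two thus equal $\lambda^2b\,\mathcal C_T+o(1)$ in $L^1(\mathbb P)$.

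**Terms of order three and four.** By (2.9) we may assume that both paths lie in $\mathcal G$. We put $\alpha=1/20$ and show that on this event each loop has $L^1(\mathbb P)$-norm $O(K^{1+6\alpha})$. This suffices, because $|\lambda|^3K^{1+6\alpha}\lesssim|\lambda|^{2/5}$.

By Lemma 2.2 and (2.13), we may replace $G$ by $G_1$ on the edges between different paths. Summing (2.10) with $a=\frac12$ over dyadic time differences gives
$$\sup_{z'}\int_{D_i}(\Gamma_0+g)(z-z')\langle z-z'\rangle^\alpha dz\lesssim\sum_{\ell=1,2,4,\dots}\ell^\alpha\min\{1,K^3/\ell\}^{1/4}\lesssim K^{3\alpha}.\tag{2.17}$$
The kernel $\Gamma'=g^2\langle x\rangle^{-\alpha/2}$ is integrable on $\mathbb R^3$. By (2.13), terms bounded by $CK^{6\alpha}J_{\Gamma'}(D_1,D_2)$ are therefore acceptable.

*The alternating loop.* Let $M$ be the operator with kernel $g(z-z')$ on $D_1\times D_2$, and let $M_j$ be its part with $2^j\le\langle z-z'\rangle<2^{j+1}$. The Schur test and (2.17) give $\|M_j\|\lesssim K^{3\alpha}2^{-\alpha j}$. In terms of Schatten norms, the loop with labels $1,2,1,2$ is at most a constant times
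$$\|M\|_4^4\lesssim\sum_j2^{\alpha j}\|M_j\|_4^4\le\sum_j2^{\alpha j}\|M_j\|^2\|M_j\|_2^2\lesssim K^{6\alpha}J_{\Gamma'}(D_1,D_2).$$

*The other loops.* These change label exactly twice, so they have the form
$$\int\mathsf t_1(z_1,z_1+a)\,\mathsf t_2(z_2,z_2+a')\,G_1(z+a)\,G_1(-z+a')\,da\,da'dz_1dz_2,\qquad z=z_1-z_2 .\tag{2.18}$$
Here $\mathsf t_i$ is the kernel of $v_{\gamma^i}(Gv_{\gamma^i})^{m_i}$, with $m_1+m_2\le2$; for $m_i=0$ it contains a delta function. By (2.17),
$$\sup_z\int\big(|\mathsf t_i(z,z')|+|\mathsf t_i(z',z)|\big)\langle z-z'\rangle^\alpha dz'\lesssim K^{3\alpha m_i}.\tag{2.19}$$
Write $z=(t,\rho\theta)$ with $\rho>0$ and $\theta\in\mathbb S^1$. In products such as $\theta\cdot a$, only the spatial part of $a$ enters. For real $\rho$ define
$$\omega_1(t,\rho)=-\frac{\mathbf 1_{|\rho|>1}}{(2t-i\rho)^2},\qquad\omega_2(t,\rho)=\mathbf 1_{|\rho|>1}\frac{i\operatorname{sgn}(\rho)\,e^{2i\rho}}{4t^2+\rho^2}.$$
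We claim that
$$G_1(z+a)G_1(-z+a')=\frac1{(2\pi)^3\rho}\sum_{\sigma=\pm1}\Big(\omega_1(t,\sigma\rho)e^{i\sigma\theta\cdot(a+a')}+\omega_2(t,\sigma\rho)e^{i\sigma\theta\cdot(a-a')}\Big)+\mathcal E,\tag{2.20}$$
$$|\mathcal E|\lesssim\langle a\rangle^\alpha\langle a'\rangle^\alpha\big(\Gamma'(z)+\Gamma'(z+a)+\Gamma'(z-a')\big).$$
Suppose first that $\langle a\rangle^2\langle a'\rangle^2\le\rho/4$. The spatial parts of $z+a$ and $-z+a'$ then have lengths $\rho+\theta\cdot a+O(\langle a\rangle^2/\rho)$ and $\rho-\theta\cdot a'+O(\langle a'\rangle^2/\rho)$. Multiplying the two expansions (2.1) gives (2.20) with $|\mathcal E|\lesssim g(z)^2\langle a\rangle^2\langle a'\rangle^2/\rho$, which implies the claim. In the opposite case, the spatial parts of $z$, $z+a$ and $z-a'$ are all $O(\langle a\rangle^2\langle a'\rangle^2)$. The claim then follows from $|\mathcal E|\lesssim g(z)^2+g(z+a)^2+g(z-a')^2$.

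Each of $z$, $z+a$ and $z-a'$ is the difference of a vertex in $D_1$ and a vertex in $D_2$. We integrate out the other two vertices by (2.19). This shows that $\mathcal E$ contributes $O(K^{6\alpha}J_{\Gamma'}(D_1,D_2))$ to (2.18).

In the main term, the factor $1/\rho$ cancels the Jacobian of polar coordinates. For $\sigma=-1$ we substitute $(\rho,\theta)\to(-\rho,-\theta)$. The result is
$$\frac1{(2\pi)^3}\int_{\mathbb S^1}d\theta\int dz_1\,F_1^\theta(z_1)\big(\mathcal M_1^\theta F_2^\theta+\mathcal M_2^\theta F_2^{-\theta}\big)(z_1),\tag{2.21}$$
where
$$F_i^\theta(z)=\int\mathsf t_i(z,z+a)e^{i\theta\cdot a}da,\qquad(\mathcal M_j^\theta F)(z)=\int_{\mathbb R^2}\omega_j(t,\rho)F\big(z-(t,\rho\theta)\big)\,dt\,d\rho .$$
The operators $\mathcal M_j^\theta$ are Fourier multipliers with symbols $\widehat\omega_j(\nu,q\cdot\theta)$, and these symbols are bounded. Indeed, the Fourier transform of $\omega_1$ in $t$ is at most $\frac\pi2|\nu|e^{-|\nu\rho|/2}$ in modulus, and the integral of this over $\rho$ is at most $2\pi$. For $\omega_2$ one finds
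$$|\widehat\omega_2(\nu,\xi)|=\pi\Big|\int_1^\infty e^{-|\nu|\rho/2}\,\frac{\sin((2-\xi)\rho)}\rho\,d\rho\Big|\lesssim1 .$$
Both bounds are uniform under an upper cutoff on $|\rho|$, which justifies the computation.

On $\mathcal G$ we have $|F_i^\theta|\lesssim K^{3\alpha m_i}\mathbf 1_{D_i}$ by (2.19). We apply (2.14) to $\mathbf 1_{\mathcal G}(\gamma^i)F_i^{\pm\theta}$ for each $\theta$. This shows that (2.21), restricted to $\mathcal G\times\mathcal G$, has $L^2(\mathbb P)$-norm $O(K^{1+6\alpha})$, as required.

**Terms of order at least five.** By Lemma 2.2 and (2.13), their sum has $L^1(\mathbb P)$-norm $O(|\lambda|^5K^2)=O(|\lambda|)$. This completes the proof of (2.7).

**Exponential moments.** By (2.3), $R_T-R_s=R_{T-s}(\gamma^+)+O(\lambda^2Y)$. Given $\mathcal F_s$, the law of $\gamma^+$ has bounded density relative to $\mu_{T-s}\otimes\mu_{T-s}$, and under the latter $Y$ has bounded expectation. By (2.7), the hypothesis of Lemma 2.6 holds for any fixed $\varepsilon$ once $|\lambda|$ is small. Hence, for every fixed $c>0$,
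$$\mathbb E\,e^{c|R_T|}\le3\qquad\text{for small }|\lambda|.\tag{2.22}$$

The two paths are independent given $\mathcal F_s$. With $\tau=t-s$, it follows from (2.11) that
$$\mathbb E\big[u(\gamma^1_t-\gamma^2_t)\mid\mathcal F_s\big]=(u*p_{2\tau})(\gamma^1_s-\gamma^2_s)+o(1)/\tau .\tag{2.23}$$
The first term on the right is at most $(8\pi\kappa\tau)^{-1}$. If $|\gamma^1_s-\gamma^2_s|\le2$ and $\tau\ge1$, it equals $(8\pi\kappa\tau)^{-1}+O(\tau^{-2})$. From now on $T=e^K$.

*Upper bound.* Suppose $Ab<8\pi\kappa$, and choose $\beta>1$ with $\beta Ab<8\pi\kappa$. Following Khas'minskii [11], we order the times and use (2.23) for $\tau\ge1$ to get
$$\frac{\mathbb E\,\mathcal C_T^m}{m!}\le\Big(\frac{(1+o(1))K}{8\pi\kappa}\Big)^m\qquad\text{for all }m.$$
Thus $\mathbb E\,e^{\beta\lambda^2b\,\mathcal C_T}\lesssim1$; for $b\le0$ this is trivial. Hölder's inequality and (2.22) give $\mathbb E\,e^{I_T}\lesssim1$. By (2.6), $B\lesssim Ke^{-K}$. This also proves Remark 1.2.

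*Lower bound.* Suppose $Ab>8\pi\kappa$, and choose $\beta>1$ and $\eta>0$ with $(1-\eta)Ab>8\pi\kappa\beta$. Take $y_1=y_2$ and $m=\lfloor T^\eta\rfloor$. In the time-ordered integral for $\mathbb E\,\mathcal C_T^m/m!$ we keep only gaps between $1$ and $T^{1-\eta}$. Since $u$ is supported in $|x|\le2$, (2.23) gives
$$\frac{\mathbb E\,\mathcal C_T^m}{m!}\ge\Big(\frac{(1-\eta-o(1))K}{8\pi\kappa}\Big)^m .$$
These are the moments familiar from the Kallianpur–Robbins law [10]. Hence $\mathbb E\,e^{\lambda^2b\,\mathcal C_T/\beta}\ge(1+c)^m$ for some $c>0$. By Hölder's inequality and (2.22), the left side is at most $3(\mathbb E\,e^{I_T})^{1/\beta}$. Now (2.6) gives $TB\ge c'T^\eta-CK\ge1$, that is, $B\ge e^{-K}$.

Letting $A$ tend to $8\pi\kappa/b$ from both sides proves the theorem. ∎

### 2.4 Proof of Theorem 1.3

Let $d=3$. Here we need estimates that are uniform in $T$ at fixed $\lambda$. By Lemma 2.5, there is a constant $C_0$ such that the density of $\gamma_t$ under $\mu_t$ is at most $C_0t^{-5/4}$ for $t\ge1$. We claim that for every $T$,
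$$\text{the density of }\gamma_t\text{ under }\mu_T\text{ is at most }4C_0t^{-5/4}\quad(1\le t\le T).\tag{2.24}$$

Assume first that (2.24) holds for some $T$. Attach a path with law $\mu_T$ to an arbitrary fixed past. By (2.5), $Y_j\lesssim1$ and $\mu_T[Y_j]\lesssim2^{-5j/6}$. For a small constant $c>0$ we obtain
$$\mu_T[e^{cY}]=1+\sum_j\mu_T\Big[(e^{cY_j}-1)\,e^{c\sum_{i<j}Y_i}\Big]\le1+C\sum_j2^{-5j/6}e^{Ccj}\le C_1 ,$$
with $c$ and $C_1$ independent of $T$ and $\lambda$. Let $\Xi=O(\lambda^2Y)$ be the error in the first formula of (2.3). By Jensen's inequality, for small $|\lambda|$,
$$\mu_T[e^{2|\Xi|}]\le C_1^{C\lambda^2/c}\le2,\qquad\text{and hence}\qquad\tfrac12\le\mu_T[e^\Xi]\le2 .\tag{2.25}$$

We now prove (2.24) by induction on $\lfloor T\rfloor$. For $T<1$ there is nothing to show. For $t\ge1$, the restriction of $\mu_T$ to $\mathcal F_t$ has a density relative to $\mu_t$ that is proportional to $\mu_{T-t}[e^\Xi]$. By the induction hypothesis and (2.25), this density is at most $4$. This proves (2.24).

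Next consider two independent dressed paths. We have $g^2\le(1+|t|)^{-5/4}\langle x\rangle^{-11/4}$, so (2.4) and (2.24) give
$$\mathbb E\,J_{g^2}(D_1,D_2)\lesssim\int_0^\infty\!\!\int_0^\infty\frac{dt\,dt'}{(1+|t-t'|)^{5/4}\,(1+\max\{t,t'\})^{55/48}}<\infty .$$
The expectations of $J_{\Gamma_0}(D_1,D_2)$ and of $\int_0^T|w|(\gamma^1_t-\gamma^2_t)dt$ are at most $C\int_0^\infty(1+t)^{-5/4}dt$. Repeated use of (2.2) therefore gives $\mathbb E|I_T|\lesssim\lambda^2$ for $n$ paths, uniformly in $T$ and $y$.

Fix the paths up to time $s$. By (2.3) and (2.5), $|I_T-I_s|$ has expectation $O(\lambda^2)$ when $\gamma^+$ has law $\mu_{T-s}^{\otimes n}$. By (2.25), the true conditional law has a density relative to this measure with bounded $L^2$-norm. The Cauchy–Schwarz and Markov inequalities give
$$\mathbb P\big(|I_T-I_s|>1/100\mid\mathcal F_s\big)\lesssim|\lambda| .$$
For small $|\lambda|$, Lemma 2.6 yields $1\le\sup_y\mathbb E\,e^{I_T}\le3$ for all $T$. Dividing (2.6) by $T$ and letting $T\to\infty$ proves the theorem. ∎

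### 2.5 Proof of Proposition 1.4

Replace $w$ by $w'=w+\frac b{2\pi}\mathbf 1_{|x|\le1}$, and mark the corresponding quantities by a prime. Then $b'=b/2$, so Theorem 1.2 gives $B'\le B/2$ for small $|\lambda|$. Using $\Psi_L$ as a trial state for $H_2'$, we find
$$\frac{\lambda^2b}{2\pi}\big\langle\Psi_L,\mathbf 1(|y_1-y_2|\le1)\Psi_L\big\rangle\ge E_2'(L)-E_2(L)\ \longrightarrow\ B-B'\ge B/2 .$$
The claim follows once $\lambda^2b\le\pi$. ∎

### 2.6 Proof of Lemma 1.1

Clearly $0\le\widehat\Pi(\nu,q)\le\widehat\Pi(0,q)$. The function $\varepsilon_{k,q}$ is odd under $k\mapsto-k-q$. For $\nu=0$ we may thus integrate over the whole unit disc, in the sense of a principal value:
$$\widehat\Pi(0,q)=\frac1{\pi^2}\,\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1-s^2}}{q^2+2|q|s}\,ds=\frac1{4\pi}\Big(1-\sqrt{(1-4/q^2)_+}\Big).$$
Consider a direction at angle $\vartheta\in(-\frac\pi2,\frac\pi2)$ from $q$. As $q\to0$, the domain $|k|\le1<|k+q|$ has radial width $|q|\cos\vartheta+O(q^2)$ in this direction, and there $\varepsilon_{k,q}=2|q|\cos\vartheta+O(q^2)$. The radial integral therefore tends to one in the static limit. Fatou's lemma gives $\liminf\widehat\Pi\ge\pi/(2\pi)^2=1/(4\pi)$. ∎

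## Appendix A

**Proof of Lemma 2.1.** With $r=|x|$, we use the standard representation
$$\phi(x):=\int_{\mathbb S^{d-1}}e^{i\theta\cdot x}d\theta=\sum_\pm e^{\pm ir}a_\pm(r),\qquad|a_\pm^{(j)}(r)|\le C_j(1+r)^{-(d-1)/2-j}.$$
For $d=2$ and $r\ge1$ one has $a_\pm(r)=(2\pi/r)^{1/2}e^{\mp i\pi/4}(1+O(1/r))$.

For $t\ge1$, $G_1$ is $(2\pi)^{-d}$ times the integral of $e^{-t(k^2-1)+ik\cdot x}$ over $|k|>1$. For $t<1$ it is minus the same expression over $|k|\le1$, plus a Gaussian in $x$ that is present only for $t\ge\frac12$. In particular $G_1$ is bounded.

Insert a smooth radial cutoff that equals one near $|k|=1$ and is supported in $\frac12<|k|<2$. The complementary part decays faster than any power of $\langle z\rangle$. The remaining radial integrals have the form $\int f(k)e^{-\psi(k)}dk$, with $\psi=t(k^2-1)\mp ikr$. The derivatives of $f$ are $O(\langle x\rangle^{-(d-1)/2})$. Moreover $|\psi'|\gtrsim|t|+r$, $|\psi''|=2|t|$ and $|e^{-\psi}|\lesssim1$. Two integrations by parts give, for $|t|+r\ge1$,
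$$G_1(t,x)=(2\pi)^{-d}\sum_\pm\frac{e^{\pm ir}a_\pm(r)}{2t\mp ir}+O\big(g(z)/\langle z\rangle\big).$$
This proves $|G_1|\lesssim g$ and (2.1).

Since $|(2t\mp ir)^{-1}-(2t)^{-1}|\lesssim r^{1/2}|t|^{-3/2}$ and $d\ge2$, we also get
$$G_1(t,x)=(2\pi)^{-d}\phi(x)\frac{\mathbf 1_{|t|>1}}{2t}+O\big((1+|t|)^{-3/2}\big).$$
The error term and $G_0$ are bounded on $L^2(D)$ by the Schur test. For each $\theta$, the map $f\mapsto\int f(\cdot,x)e^{-i\theta\cdot x}dx$ is bounded from $L^2(D)$ to $L^2(\mathbb R)$, because $D$ is thin. The first term is an integral over $\theta$ of the truncated Hilbert transform placed between this map and its adjoint. It is therefore bounded as well. ∎

**Proof of Lemma 2.2.** We regard all operators as acting on $D\cup D'$. The proof of Lemma 2.1 applies to this set too. There $G_0$ is bounded on every $L^p$. The operator $G_1$ is bounded on $L^2$, and also from $L^1$ to $L^2$, from $L^2$ to $L^\infty$ and from $L^1$ to $L^\infty$. Consequently, a chain of at most $m$ edges $G_0$ or $G_1$ that contains some $G_1$ has a kernel bounded by $C^m$.

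Expand $G=G_0+G_1$ on every edge. The term with only $G_0$ vanishes, since times cannot decrease strictly around a loop. In every other term one edge is bounded and the others are locally integrable, so the integrals converge absolutely.

Suppose an edge between different labels carries $G_0$. We bound the rest of the loop by $C^m$ and obtain $C^mJ_{\Gamma_0}(D,D')$. Otherwise, at least two edges between different labels carry $G_1$. We bound these two in Hilbert–Schmidt norm and the others in operator norm, and obtain $C^mJ_{g^2}(D,D')$. ∎

**Proof of Lemma 2.3.** In this proof $h$ and $P$ act on the torus, and $G_L$ is the corresponding propagator. Let $\mathbb T=\sum_j(-\Delta_{x_j})-E^0\ge0$, and write $\mathrm d\Gamma$ for second quantization.

*A priori bounds.* Let $V=\sum_iv(\cdot-y_i)$ and $P_1=\mathbf 1(h<1)$. Then $\pm V\le2P_1|V|P_1+2\|V\|_\infty P_1^\perp$. The first term has bounded trace, and $\mathrm d\Gamma(P_1^\perp)\le\mathbb T$. Hence $\pm\mathrm d\Gamma(V)\lesssim1+\mathbb T$. It follows that $|E_n(L)|\lesssim1$ and that ground states satisfy $\langle\mathbb T\rangle\lesssim1$.

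For given paths, now put $V=\sum_iv_{\gamma^i}$. Let $\mathcal U_\gamma$ be the propagator of $\partial_t\Psi=-(\mathbb T+\lambda\,\mathrm d\Gamma(V(t)))\Psi$ on $[0,T]$. The same bound gives $\|\mathcal U_\gamma\|\le e^{CT}$. The Feynman–Kac formula reads
$$\big(e^{-T(H_n-E^0)}\Psi\big)(y)=\mathsf W_y\Big[e^{-\lambda^2\sum_{i<j}\int_0^Tw(\gamma^i_t-\gamma^j_t)dt}\ \mathcal U_\gamma^*\Psi(\gamma_T)\Big].\tag{A.1}$$
Call the paths *slow* if $|\gamma^i_t-\gamma^i_0|\le MT$ for all $i$ and $t$. The other paths have probability at most $Ce^{-cM^2T}$, while $Z_n(T)\ge e^{-CT}$. For a large constant $M$ and $T\ge1$, they therefore contribute at most $Z_n(T)/2$ to the expectations below.

*The large-volume limit.* By Wick's theorem, $Q_L=\langle\Omega,\mathcal U_\gamma\Omega\rangle$ is the entire function
$$Q_L=\sum_{m\ge0}\frac{\lambda^m}{m!}\int\det\big[G_L(z_i-z_j)\big]\prod_{i=1}^mV(z_i)\,dz_i .$$
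Decomposing permutations into cycles gives $Q_L=e^{S_L(V)}$ as power series, where $S_L$ is defined with $G_L$ in place of $G$.

Any $n$ points of the torus have lifts to $\mathbb R^d$ whose coordinates differ by at most $L(1-1/n)$. For slow paths and large $L$, we then need $G_L(t,x)$ only for $|t|\le T$ and $\max_i|x_i|\le L(1-1/(2n))$.

On this set $G_L-G\to0$ uniformly. For the part $G_0$ this follows from the Gaussian decay of its periodic images. For the other part, multiply $G_{1,L}$ by $\prod_i\frac{\sin(\pi x_i/L)}{\pi x_i/L}$, which is bounded away from zero on the set. The product is the inverse Fourier transform of a step function. This step function converges in $L^1(dk)$ to the symbol of $G_1$, uniformly for $|t|\le T$. Since $G_1\to0$ as $|x|\to\infty$, the claim follows.

The proof of Lemma 2.2 therefore applies to $G_L$ for large $L$, depending on $T$ and $M$. Each loop converges, and $Q_L\to e^{S(V)}$ uniformly over slow paths with these lifts.

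*The norm of the propagator.* We show that, for slow paths and large $L$,
$$\|e^{-\mathbb T}\mathcal U_\gamma e^{-\mathbb T}\|\le(2+T)^CQ_L .\tag{A.2}$$
Let $\mathsf u$ be the propagator of $\partial_t\psi=-(h+\lambda V(t))\psi$ from time $-1$ to time $T+1$. Up to the same positive factor, the operator in (A.2) is $\bigwedge^N\mathsf u$ and $Q_L$ is $\det\mathsf d$. Here $\mathsf d=P\mathsf uP$ acts on the range of $P$. In particular $\mathsf d$ is invertible.

A solution $\psi$ is thus determined by $f=P^\perp\psi(-1)+P\psi(T+1)$, and it satisfies
$$\psi(t)=e^{-(t+1)h}P^\perp f+e^{(T+1-t)h}Pf-\lambda(G_LV\psi)(t).$$
Let $D$ be the union of the tubes. Solving this equation in $L^2(D)$, we see that the map $\Sigma:f\mapsto P^\perp\psi(T+1)+P\psi(-1)$ has the form
$$\Sigma=e^{-(T+2)|h|}-\lambda\,\mathsf b_2^*\,V(1+\lambda G_LV)^{-1}\,\mathsf b_1 .$$
The operators $\mathsf b_1,\mathsf b_2:L^2(\Lambda)\to L^2(D)$ consist of free evolutions $e^{-t|h|}$ with $1\le t\le T+1$. For large $L$,
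$$\|\mathsf b_i\|_2^2\lesssim\int_1^{T+1}L^{-d}\sum_ke^{-2t|k^2-1|}\,dt\lesssim\ln(2+T).$$
Hence $\Sigma-e^{-(T+2)|h|}$ has trace norm $O(\ln(2+T))$.

Label the ranges of $P^\perp$ and $P$ by $+$ and $-$. Block elimination gives $\Sigma_{--}=\mathsf d^{-1}$ and
$$\mathsf u=(1+\Sigma_{+-})(\Sigma_{++}\oplus\mathsf d)(1-\Sigma_{-+}).$$
For the middle factor,
$$\Big\|\bigwedge\nolimits^N(\Sigma_{++}\oplus\mathsf d)\Big\|=|\det\mathsf d|\,\max_m\Big\|\bigwedge\nolimits^m\Sigma_{++}\Big\|\,\Big\|\bigwedge\nolimits^m\Sigma_{--}\Big\|.$$
If $\|A_0\|\le1$, the singular values satisfy $s_j(A_0+A_1)\le1+s_j(A_1)$. Thus $\|\bigwedge^m(A_0+A_1)\|\le e^{\|A_1\|_1}$ for all $m$. Applying this to $1+\Sigma_{+-}$, $1-\Sigma_{-+}$, $\Sigma_{++}$ and $\Sigma_{--}$ proves (A.2).

*Lower bound on the energy.* Let $T\ge2$ and let $\Psi$ be a ground state. By Jensen's inequality,
$$\big\|e^{-\mathbb T}e^{-T(H_n-E^0)}e^{-\mathbb T}\big\|\ge e^{-TE_n(L)}\|e^{-\mathbb T}\Psi\|^2\gtrsim e^{-TE_n(L)} .$$
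The operator on the left is self-adjoint, so by the Schur test its norm is at most the supremum of the row integrals of the norm of its kernel. By (A.1) and (A.2),
$$\limsup_{L\to\infty}e^{-TE_n(L)}\le T^CZ_n(T).\tag{A.3}$$

*Upper bound on the energy.* Let $f,f'\ge0$ be bounded, compactly supported functions on $\mathbb R^{dn}$. We take the matrix element of (A.1) between $f\otimes\Omega$ and $f'\otimes\Omega$. Dominated convergence gives
$$\int f(y)\,\mathsf W_y\Big[e^{I_T+\sum_iS_T(\gamma^i)}f'(\gamma_T)\Big]dy\le\|f\|_2\|f'\|_2\liminf_{L\to\infty}e^{-TE_n(L)} .$$
By (2.3), removing the first or the last unit of time changes the exponent by $O(1)$. In $Z_n(T+1)$ we restrict to slow paths and remove the first unit. We can then take for $f$ a truncated heat kernel at time one, and for $f'$ the indicator function of a ball of radius $CT$. This gives
$$Z_n(T)\lesssim Z_n(T+1)\le T^C\liminf_{L\to\infty}e^{-TE_n(L)} .\tag{A.4}$$
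The functions $f$ and $f'$ may be replaced by their sums over permutations of the impurities. So (A.4) also holds for bosons, which proves Remark 1.3.

*Conclusion.* By (A.3) and (A.4), the upper and lower limits of $E_n(L)$ differ by $O(T^{-1}\ln T)$ for every $T\ge2$. Hence $e_n$ exists and $|\ln Z_n(T)+Te_n|\lesssim\ln(2+T)$; for $T\le2$ this bound is trivial. By (2.3) and the Markov property,
$$Z_n(mT)\le\big((2+T)^{C\lambda^2}Z_n(T)\big)^m .$$
Letting $m\to\infty$ gives the sharper lower bound stated in the lemma.

Finally, let $H_\xi$ be $H_1-E^0$ with $\Delta_y$ replaced by $(\nabla_y+\xi)^2$. Its real part is at least $E_1(L)-\kappa\xi^2$. With $\Phi=L^{-d/2}\otimes\Omega$ we get
$$\mathsf W_0\big[e^{\xi\cdot\gamma_T}Q_L\big]=\langle\Phi,e^{-TH_\xi}\Phi\rangle\le e^{-TE_1(L)+\kappa\xi^2T}.$$
The last claim follows by dominated convergence. ∎

**Proof of Lemma 2.4.** The term $m=1$ does not depend on $\gamma$. For $m\ge2$ we sort the configurations $(z_1,\dots,z_m)$ by their earliest and latest times.

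Suppose these lie in equal or adjacent unit intervals, the first being $[a,a+1)$. We assign such configurations to $X=[a,a+4)$. Their contribution is the difference between the loops restricted to $[a,a+2)$ and those restricted to $[a+1,a+2)$. By Lemma 2.2 it is $O(\lambda^2)$.

Otherwise, there is a largest dyadic $\ell\ge1$ for which the two times lie in dyadic intervals $U=[a\ell,(a+1)\ell)$ and $U'$ that are neither equal nor adjacent. Then $U'\subset X=[a\ell,(a+4)\ell)$, and we assign the configuration to $X$. At most two pairs $(U,U')$ belong to each $X$.

The contribution of a pair is a sum of at most $3^m$ loops. In each of them every vertex is restricted to $U$, to $U'$ or to the gap between them, and both $U$ and $U'$ occur. Such a loop equals $\operatorname{tr}(A_1A_2)$, where $A_1=\mathbf 1_UA_1\mathbf 1_{U'}$ and $A_2=\mathbf 1_{U'}A_2\mathbf 1_U$ are chains of edges and vertices.

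Let $f$ be a function of time with $f=1$ on $U$, $f=0$ on $U'$ and $|f'|\le1/\ell$. Then $A_1=[f,A_1]$ and $A_2=-[f,A_2]$. By the Leibniz rule and Lemma 2.1, the loop is at most $C^m\|[f,G]\|_2^2$, where $G$ acts on the part of the tube over $X$. We have $t^2G_1^2\lesssim\langle x\rangle^{-1}$ and $\int t^2G_0^2\,dz<\infty$, so
$$\|[f,G]\|_2^2\lesssim\ell^{-2}\Big(\ell+\iint_{(X\cap[0,T])^2}\langle\gamma_t-\gamma_{t'}\rangle^{-1}dt\,dt'\Big).$$
Summing over $m\ge2$ gives the bound. By translation invariance, $s_X$ depends only on the increments in $X$. ∎

**Proof of Lemma 2.5.** Deleting $m$ of the terms $s_X$ changes conditional densities by a factor at most $e^{2\delta m}$. We may therefore delete $O(\ln(2+T))$ terms. Put $\tau=t-s$. If $\tau$ is bounded by a constant, we delete all $X$ that meet $[s,t]$. The increment is then Gaussian and independent of $\mathcal F_s$.

For large $\tau$, let $m=\lceil C_*\ln\tau\rceil$, with $C_*$ chosen below, and let $\tau'=\tau/m\ge4$. We delete all $X$ that contain $t$ or meet $[s,s+1]$, and all $X\subset[s,t]$ longer than $\tau'$. There are $O(\ln(2+T)+m)$ such intervals. The increments in $[s,t]$ are now independent of $\mathcal F_s$. By (O2), the density of $\gamma_t-\gamma_s$ is at most $C\,\mathbb E\,\Theta^{-d/2}$, where $\Theta\ge1$ is the uncovered time in $[s,t]$.

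By (O1), $\Theta$ stochastically dominates the uncovered time in a simpler model. In that model every $X\in\mathcal X$ of length at most $\tau'$ is open independently with probability $2\delta$. Each time lies in four intervals of each length, so all times are uncovered with the same probability $\pi_0\ge\tau^{-C\delta}$.

Two times $r,r'$ with $|r-r'|\le\tau'$ share $O(1+\ln(\tau'/|r-r'|))$ intervals. They are thus both uncovered with probability at most $C\pi_0^2(\tau'/|r-r'|)^{C\delta}$. The uncovered time in a block of length $\tau'$ therefore has mean $\pi_0\tau'$ and second moment $O((\pi_0\tau')^2)$. By the Paley–Zygmund inequality, it exceeds $\pi_0\tau'/2$ with probability at least an absolute constant.

Divide $[s,t]$ into $m$ such blocks. The odd-numbered blocks are independent. By Hoeffding's inequality, $\Theta\ge c\,\tau^{1-C\delta}$ except with probability $e^{-cm}$. This is at most $\tau^{-2}$ if $C_*$ is a large absolute constant. Hence $\mathbb E\,\Theta^{-d/2}\lesssim\tau^{-d/2+C\delta}$. ∎

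**Proof of Lemma 2.6.** The hypothesis extends to stopping times, by approximation from above and Fatou's lemma. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|R_t-R_{\sigma_j}|=3\varepsilon$.

If $\sigma_{j+1}\le T$, then $|R_T-R_{\sigma_{j+1}}|\le\varepsilon$ with conditional probability at least $1-\varepsilon$. In that case $|R_T-R_{\sigma_j}|>\varepsilon$. Therefore
$$(1-\varepsilon)\,\mathbb P(\sigma_{j+1}\le T)\le\varepsilon\,\mathbb P(\sigma_j\le T).$$
It follows that $\mathbb P(|R_T|\ge3\varepsilon j)\le(2\varepsilon)^j$, and so $\mathbb E\,e^{|R_T|/(3\varepsilon)}\le e/(1-2e\varepsilon)\le3$. ∎

## References

[1] H. Ando, G. Cai, C. Chin, T. Enss, *Mediated interactions in mixtures of ultracold atoms*, arXiv:2511.09745.

[2] C. Baroni et al., *Mediated interactions between Fermi polarons and the role of impurity quantum statistics*, Nature Phys. 20 (2024).

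[3] V. Betz, S. Polzer, *A functional central limit theorem for Polaron path measures*, arXiv:2106.06447.

[4] E. Cárdenas, J. K. Miller, D. Mitrouskas, N. Pavlović, *Emergence of fermion-mediated interactions in Bose-Fermi mixtures*, arXiv:2502.18678.

[5] B. J. DeSalvo, K. Patel, G. Cai, C. Chin, *Observation of fermion-mediated interactions between bosonic atoms*, Nature 568 (2019).

[6] R. G. Edwards, A. D. Sokal, *Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm*, Phys. Rev. D 38 (1988).

[7] T. Enss et al., *Scattering of two heavy Fermi polarons: Resonances and quasibound states*, Phys. Rev. A 102, 063321 (2020).

[8] R. L. Frank, E. H. Lieb, R. Seiringer, L. E. Thomas, *Stability and absence of binding for multi-polaron systems*, Publ. Math. IHÉS 113 (2011).

[9] D. Huber, H.-W. Hammer, A. G. Volosniev, *In-medium bound states of two bosonic impurities in a one-dimensional Fermi gas*, arXiv:1908.02483.

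[10] G. Kallianpur, H. Robbins, *Ergodic property of the Brownian motion process*, Proc. Natl. Acad. Sci. USA 39 (1953).

[11] R. Z. Khas'minskii, *On positive solutions of the equation $\mathfrak Au+Vu=0$*, Theory Probab. Appl. 4 (1959).

[12] K. Lê, *Quantitative John–Nirenberg inequality for stochastic processes of bounded mean oscillation*, arXiv:2210.15736.

[13] D. Mitrouskas, P. Pickl, *Effective pair interaction between impurity particles induced by a dense Fermi gas*, arXiv:2105.02841.

[14] C. Mukherjee, S. R. S. Varadhan, *Identification of the Polaron measure I: Fixed coupling regime and the central limit theorem for large times*, arXiv:1802.05696.

[15] Y. Nishida, *Casimir interaction among heavy fermions in the BCS-BEC crossover*, Phys. Rev. A 79, 013629 (2009).

[16] P. Nozières, C. T. De Dominicis, *Singularities in the X-ray absorption and emission of metals. III*, Phys. Rev. 178 (1969).

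[17] B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Phys. 97 (1976).

[18] F. Stern, *Polarizability of a two-dimensional electron gas*, Phys. Rev. Lett. 18 (1967).
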